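\documentclass[12pt, a4paper]{amsart}
\usepackage{hyperref, fullpage, amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Fact}[Theorem]{Fact}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Power classes and the quantifier complexity of canonical henselian valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fehm and Jahnke on the quantifier
complexity of definable canonical henselian valuations.
In its harder case, the pigeonhole principle takes the place of Galois-theoretic
arguments and yields an explicit universal-existential definition.
\end{abstract}

\maketitle

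\section{Introduction}

A valuation $v$ on a field $K$ is \emph{$\emptyset$-definable} if some formula in
the language of rings, without parameters, defines its valuation ring.
Prestel \cite{P} found criteria for when such a formula can be chosen of type
$\exists\forall$ or $\forall\exists$. Halupczok and Jahnke \cite{HJ} constructed a
$\emptyset$-definable henselian valuation for which neither is possible.
For the \emph{canonical} henselian valuation $v_K$ of $K$, on the other hand,
Fehm and Jahnke proved the following.

\begin{Theorem}[{\cite[Theorem 1.1]{FJ}}]\label{main}
Suppose that $v_K$ is $\emptyset$-definable and that its residue field $F$ is of
characteristic zero.
\begin{enumerate}
\item If no henselian field is elementarily equivalent to $F$, then $v_K$ is
$\emptyset$-$\exists\forall$-definable.
\item If some henselian field is elementarily equivalent to $F$ and the absolute
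Galois group $G_F$ is small, then $v_K$ is $\emptyset$-$\forall\exists$-definable.
\end{enumerate}
\end{Theorem}

Here a field is \emph{henselian} if it carries a non-trivial henselian valuation,
and $G_F$ is \emph{small} if the Galois extensions of $F$ of any given finite
degree are finite in number.

The difficulty lies in (2). Its proof in \cite{FJ} rests on Koenigsmann's Galois
characterization of tamely branching valuations and on the theorem of Jahnke and
Koenigsmann about henselian fields with non-universal absolute Galois group.
It also uses the invariance of small absolute Galois groups under elementary
equivalence, their Hopf property, the structure of inertia groups, and Prestel's
criterion, which does not exhibit a formula.

The aim of this note is to prove (2) without any of these tools. Of the
smallness of $G_F$ we keep only the consequence that every index
$(F^\times:(F^\times)^n)$ is finite, and we use it twice.
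First, if the value group has no non-trivial $n$-divisible convex subgroup, then
an explicit $\forall\exists$-formula defines the valuation, by Hensel's Lemma and
the pigeonhole principle (Proposition~\ref{formula}).
Second, $F$ gains no power classes in an elementary extension, which quickly gives
$F\equiv F((\mathbb{Q}))$ (Lemma~\ref{field}). With the Ax--Kochen/Ershov
theorem, also used in \cite{FJ}, it follows that a $\emptyset$-definable valuation
satisfies the condition on the value group for some $n$.
The argument applies to all henselian valuations with such a residue field,
canonical or not (Theorem~\ref{explicit}).

The closest precursor of Proposition~\ref{formula} is a theorem of Fehm and
Prestel \cite[Theorem~2.8]{FP}. They count power classes to show that a
$\forall\exists$-definition exists when $n=p$ is prime and $K$ contains a primitive
$p$-th root of unity. Their proof goes through Prestel's criterion and the
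comparability of $p$-henselian valuations, and gives no formula. Counting square
classes is already suggested in a footnote in \cite[\S4]{P}, and detecting
integrality by a test for powers goes back to Julia Robinson.
The new ingredients here are the formula with its direct verification, which needs
no roots of unity, and the elementary proof of Lemma~\ref{field}.
From \cite{FJ} we retain the statement of Lemma~\ref{group} and the comparison of
two valuations on $F((\mathbb{Q}))((\Gamma))$. The proof of (1), which was already
short, is that of \cite[\S3]{P} and \cite[Proposition~5.5]{FJ}.
These arguments are given in full, and no result of \cite{FJ} or \cite{FP} is assumed.

\section{Notation and standard facts}

We write $\mathcal{O}_v$, $\mathfrak{m}_v$, $Kv$ and $vK$ for the valuation ring,
maximal ideal, residue field and value group of a valued field $(K,v)$.
For the definition of $v_K$ see \cite[\S4.4]{EP}; we only use that it is henselian.
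A field is \emph{$t$-henselian} if it is elementarily equivalent to a henselian field.

The direct sum $A\oplus B$ of ordered abelian groups is ordered inverse
lexicographically, so that $A$ is a convex subgroup. The generalized power series
field $F((\Gamma))$ carries a henselian valuation with residue field $F$ and value
group $\Gamma$, and $F((A))((B))\cong F((A\oplus B))$.

The proof of Theorem~\ref{main}(2) uses two classical results from model theory.

\begin{Theorem}[Ax--Kochen/Ershov, {\cite[4.6.4]{PD}}]\label{AKE}
If $(K,v)$ and $(L,w)$ are henselian valued fields of residue characteristic zero
with $Kv\equiv Lw$ and $vK\equiv wL$, then $(K,v)\equiv(L,w)$.
\end{Theorem}

\begin{Fact}[{\cite[4.1.1]{PD}, \cite{FV}}]\label{oag}
All non-trivial divisible ordered abelian groups are elementarily equivalent.
If $A\equiv A'$ and $B\equiv B'$ are ordered abelian groups, then
$A\oplus B\equiv A'\oplus B'$.
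\end{Fact}

Apart from the fact that coarsenings of henselian valuations are henselian, the
next two statements are needed only for Theorem~\ref{main}(1).

\begin{Fact}[{\cite[4.1.4, 4.1.5, 4.4.2]{EP}}]\label{hens}
Let $w$ be a henselian valuation on a field $L$.
\begin{enumerate}
\item If $v$ is a coarsening of $w$, then both $v$ and the valuation induced by
$w$ on $Lv$ are henselian.
\item The restriction of $w$ to a relatively algebraically closed subfield is
henselian.
\item If $v$ is a henselian valuation on $L$ and $Lv$ is not separably closed,
then $\mathcal{O}_v\subseteq\mathcal{O}_w$ or $\mathcal{O}_w\subseteq\mathcal{O}_v$.
\end{enumerate}
\end{Fact}

\begin{Theorem}[Prestel, {\cite[Characterization Theorem]{P}}]\label{Prestel}
A valuation $v$ on $K$ is $\emptyset$-$\exists\forall$-definable if
$\mathcal{O}_{v_1}\subseteq\mathcal{O}_{v_2}$ holds whenever
$(L_1,v_1)\equiv(L_2,v_2)\equiv(K,v)$ and $L_1$ is a subfield of $L_2$ that is
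existentially closed in $L_2$ in the language of rings.
\end{Theorem}

\section{An explicit formula}

For an ordered abelian group $\Gamma$ and an integer $n\geq2$, consider the condition
\begin{equation}\tag{$\ast_n$}
 [0,\gamma]\not\subseteq n\Gamma\quad\textrm{ for every }\gamma>0\textrm{ in }\Gamma.
\end{equation}
It says that $\Gamma$ has no non-trivial $n$-divisible convex subgroup, but we use
it only in the displayed form.

\begin{Definition}
For $n\geq2$ and $N\geq1$, let $\phi_{n,N}(x)$ be the parameter-free
$\forall\exists$-formula
$$
 \forall (y_i)\;\forall (t_{ij})\;\exists s\;
 \Big(\bigwedge_{i\neq j} x^ny_j+y_i=t_{ij}^ny_j
 \;\longrightarrow\;\bigvee_{i\neq j}y_i=s^ny_j\Big),
$$
where $i$ and $j$ range over $\{0,\dots,N\}$.
\end{Definition}

If some $y_i$ is zero, the disjunction holds with $s=0$. So $\phi_{n,N}(x)$
\emph{fails} in a field $K$ if and only if there are $y_0,\dots,y_N\in K^\times$
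such that
\begin{equation}\label{witness}\tag{$\dagger$}
 \textrm{for all }i\neq j,\quad x^n+y_i/y_j\textrm{ is an $n$-th power in $K$ and }
 y_i/y_j\textrm{ is not.}
\end{equation}

\begin{Proposition}\label{formula}
Let $(K,v)$ be a henselian valued field with residue field $F$ and value group
$\Gamma$, and let $n\geq2$ be invertible in $F$. If $N=(F^\times:(F^\times)^n)$ is
finite and $\Gamma$ satisfies $(\ast_n)$, then $\phi_{n,N}$ defines $\mathcal{O}_v$.
\end{Proposition}

\begin{proof}
By Hensel's Lemma, a unit of $\mathcal{O}_v$ is an $n$-th power in $K$ if and only
if its residue is an $n$-th power in $F$. Hence the units fall into exactly $N$
classes modulo $(K^\times)^n$, and $1+\mathfrak{m}_v\subseteq(K^\times)^n$.

Suppose that $v(x)<0$. Let $y_1,\dots,y_N$ be units representing these $N$ classes,
and use $(\ast_n)$ to choose $y_0$ with $v(y_0)\in[0,-v(x)]\setminus n\Gamma$.
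For $i\neq j$, the quotient $z=y_i/y_j$ is then not an $n$-th power.
Moreover $v(z)\geq v(x)>v(x^n)$, so $x^n+z\in x^n(1+\mathfrak{m}_v)$ is an $n$-th
power. Thus \eqref{witness} holds and $\phi_{n,N}(x)$ fails.

Suppose that $v(x)\geq0$ and that $y_0,\dots,y_N\in K^\times$ satisfy
\eqref{witness}. Whenever $v(y_i)<v(y_j)$, we have
$$
 v(y_i/y_j)=v(x^n+y_i/y_j)\in n\Gamma.
$$
So all $v(y_i)$ are congruent modulo $n\Gamma$, and each of the $N+1$ elements
$y_i/y_0$ is a unit times an $n$-th power. Two of them therefore lie in the same
class modulo $(K^\times)^n$, which contradicts \eqref{witness}.
Thus $\phi_{n,N}(x)$ holds.
\end{proof}

\begin{Example}
On $K=\mathbb{R}((\mathbb{Z}[\frac12]))$, the power series valuation $v$ is defined
by $\phi_{3,1}$. In other words, $v(x)<0$ if and only if there is a non-cube $z$ for
which $x^3+z$ and $x^3+z^{-1}$ are both cubes. Here the hypotheses of
\cite[Theorem 2.8]{FP} fail for every prime, since $K$ is real and $vK$ is
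$2$-divisible.
\end{Example}

\section{The case $Kv$ not $t$-henselian}

\begin{Proposition}\label{EA}
Every henselian valuation $v$ on a field $K$ whose residue field $F$ has
characteristic zero and is not $t$-henselian is
$\emptyset$-$\exists\forall$-definable.
\end{Proposition}

\begin{proof}
Let $(L_1,v_1)$ and $(L_2,v_2)$ be as in Theorem~\ref{Prestel}. Being existentially
closed, $L_1$ is relatively algebraically closed in $L_2$, so the restriction $w$
of $v_2$ to $L_1$ is henselian by Fact~\ref{hens}(2).
The field $L_1v_1\equiv F$ is not henselian. In particular it is not separably
closed, as otherwise any extension of the $2$-adic valuation to it would be
henselian. By Fact~\ref{hens}(3), the rings $\mathcal{O}_{v_1}$ and
$\mathcal{O}_w$ are comparable. If $\mathcal{O}_w\subsetneq\mathcal{O}_{v_1}$, then
Fact~\ref{hens}(1) gives a non-trivial henselian valuation on $L_1v_1$, which is
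impossible. Hence
$\mathcal{O}_{v_1}\subseteq\mathcal{O}_w\subseteq\mathcal{O}_{v_2}$, and
Theorem~\ref{Prestel} applies.
\end{proof}

\section{The case $Kv$ $t$-henselian}

It remains to verify the hypotheses of Proposition~\ref{formula} in the situation
of Theorem~\ref{main}(2). We begin with a well-known observation, which is our only
use of Galois theory.

\begin{Lemma}\label{small}
If $F$ has characteristic zero and $G_F$ is small, then $F^\times/(F^\times)^n$ is
finite for every $n\geq 2$.
\end{Lemma}

\begin{proof}
The splitting fields of the polynomials $T^n-a$, for $a\in F^\times$, have degree at
most $n!$, so they all lie in one finite Galois extension $E|F$. For each $a$,
choose $r_a\in E$ with $r_a^n=a$. The tuple
$(\sigma(r_a)/r_a)_{\sigma\in\mathrm{Gal}(E|F)}$ consists of $n$-th roots of unity,
so only finitely many such tuples occur. If $a$ and $b$ give the same tuple, then
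$r_a/r_b\in F$, and hence $a/b\in(F^\times)^n$.
\end{proof}

The next lemma replaces \cite[Proposition 5.8]{FJ}, which is where the theorems of
Koenigsmann and of Jahnke and Koenigsmann were needed. The coarsening in its proof
is a standard device; compare \cite[Lemma 5.2]{FP} and \cite{BDJT}.

\begin{Lemma}\label{field}
Let $F$ be a $t$-henselian field of characteristic zero such that
$F^\times/(F^\times)^n$ is finite for every $n\geq2$. Then $F((\mathbb{Q}))\equiv F$.
\end{Lemma}

\begin{proof}
Choose $E\equiv F$ with a non-trivial henselian valuation $u$. By compactness,
there is $(E^*,u^*)\succ(E,u)$ whose value group has an element above all of $uE$.
Let $w$ be the coarsening of $u^*$ obtained by factoring out the convex hull of
$uE$. Then $w$ is henselian and non-trivial. It is trivial on $E$, so its residue
field $k$ has characteristic zero.

For each $n\geq2$, the group $E^\times/(E^\times)^n$ is finite because $E\equiv F$.
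As $E\prec E^*$, a finite set of representatives for it also represents all classes
of $(E^*)^\times$ modulo $n$-th powers. These representatives have $w$-value zero,
so $wE^*$ is divisible. Theorem~\ref{AKE} and Fact~\ref{oag} now give
$F\equiv E^*\equiv k((\mathbb{Q}))$, and then
\[
 F((\mathbb{Q}))\equiv k((\mathbb{Q}))((\mathbb{Q}))
 \cong k((\mathbb{Q}\oplus\mathbb{Q}))\equiv k((\mathbb{Q}))\equiv F. \qedhere
\]
\end{proof}

The counterpart for value groups is part of \cite[Lemma 5.9]{FJ}.

\begin{Lemma}\label{group}
If an ordered abelian group $\Gamma$ satisfies $(\ast_n)$ for no $n\geq2$, then
$\mathbb{Q}\oplus\Gamma\equiv\Gamma$.
\end{Lemma}

\begin{proof}
For each $n$ there is $\gamma_n>0$ with $[0,\gamma_n]\subseteq n\Gamma$, and the
least of finitely many $\gamma_n$ serves for all of their indices.
By compactness, there are $\Gamma^*\succ\Gamma$ and $\gamma>0$ in $\Gamma^*$ with
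$[0,\gamma]\subseteq n\Gamma^*$ for all $n$. The subgroup $D$ generated by
$[0,\gamma]$ is non-trivial and convex. It is divisible, because
$\delta/n\in[0,\gamma]$ for all $\delta\in[0,\gamma]$.
Hence $D$ has a direct complement $C$ in $\Gamma^*$, and the convexity of $D$
implies that $\Gamma^*=D\oplus C$ as ordered groups. By Fact~\ref{oag},
\[
 \mathbb{Q}\oplus\Gamma\equiv(\mathbb{Q}\oplus D)\oplus C\equiv D\oplus C
 \equiv\Gamma. \qedhere
\]
\end{proof}

\begin{Theorem}\label{explicit}
Let $(K,v)$ be a henselian valued field whose residue field $F$ is $t$-henselian of
characteristic zero, and suppose that $N_n=(F^\times:(F^\times)^n)$ is finite for
every $n\geq2$. If $v$ is $\emptyset$-definable, then $\phi_{n,N_n}$ defines
$\mathcal{O}_v$ for some $n\geq2$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{formula}, it suffices to show that $\Gamma=vK$ satisfies
$(\ast_n)$ for some $n$. Suppose it does not. The field
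$$
 M=F((\mathbb{Q}))((\Gamma))\cong F((\mathbb{Q}\oplus\Gamma))
$$
carries two power series valuations: $v_1$, with residue field $F((\mathbb{Q}))$
and value group $\Gamma$, and its proper refinement $v_2$, with residue field $F$
and value group $\mathbb{Q}\oplus\Gamma$. By Lemmas~\ref{field} and~\ref{group}
and Theorem~\ref{AKE},
$$
 (M,v_1)\equiv(K,v)\equiv(M,v_2).
$$
So a parameter-free formula defining $\mathcal{O}_v$ in $K$ defines both
$\mathcal{O}_{v_1}$ and $\mathcal{O}_{v_2}$ in $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition~\ref{EA} for $v=v_K$. In part (2), Lemma~\ref{small} shows
that Theorem~\ref{explicit} applies to $v_K$, which is therefore defined by one of
the parameter-free $\forall\exists$-formulae $\phi_{n,N}$.
\end{proof}

\end{document}
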